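\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\pic}{\mathrm{pic}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\ShBr}{\mathbf{Br}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
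\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Splitting Azumaya algebras over the sphere\\ and over connective ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Antieau and Gepner used higher Artin stacks and \'etale descent to show that the sphere
spectrum has trivial Brauer group. We give a direct proof, which constructs the Morita
equivalence from an Adams tower and the arithmetic square. Combined with the lifting of one
idempotent, the same tower shows that Azumaya algebras over any connective commutative ring
spectrum are \'etale locally trivial. No moduli space, cotangent complex, or Artin--Popescu
approximation is needed. A short argument for gluing compact generators then recovers their
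computation of the Brauer space of every connective commutative ring spectrum.

\paragraph{Mathematics Subject Classification 2020} Primary: 14F22, 55P43. Secondary: 16H05.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting}

Let $R$ be an $\EE_\infty$-ring spectrum. Following Baker--Richter--Szymik~\cite{BRS} and
To\"en~\cite{T12}, one calls an $R$-algebra $A$ \emph{Azumaya} when its underlying $R$-module
is a compact generator and the two-sided action $A\otimes_R A^{\mathrm{op}}\to\End_R(A)$ is
an equivalence. Two algebras are Morita equivalent when their module categories are
$R$-linearly equivalent, and the Morita classes of Azumaya algebras form the Brauer group
$\Br(R)$. The algebra $A$ need not be connective even when $R$ is. This is the source of the
difficulty: an idempotent of $A$ over a residue field need not lift to any thickening, so the
classical way of splitting an Azumaya algebra breaks down.

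To\"en~\cite{T12} overcame this for simplicial commutative rings by showing that the Morita
trivializations of $A$ form a smooth locally geometric stack. Antieau and Gepner~\cite{AG}
built the corresponding theory over connective $\EE_\infty$-rings. They combined it with
Nisnevich descent and a spectral sequence to compute $\Br(R)$, and so proved the conjecture of
Baker and Richter that $\Br(\Sph)=0$. Lurie gives another account in~\cite[\S11.5]{SAG}, and
Stefanich~\cite{St} proves related classification theorems for categories that are not assumed
to be compactly generated.

\subsection{Summary}

Our first purpose is an elementary proof of the main theorem of Antieau and Gepner.

\begin{theorem}[{\cite[Theorem 1.1]{AG}}]\label{thm:sphere}
Every Azumaya algebra over the sphere spectrum $\Sph$ is Morita equivalent to $\Sph$. That is,
$\Br(\Sph)=0$.
\end{theorem}

It is enough to find a perfect $A$-module whose endomorphism ring is $\Sph$. The analogous
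module exists over $\FF_p$ by Wedderburn's theorem. We build it over the $p$-complete sphere
in the way that the Adams resolution builds that sphere from $\FF_p$. Class field theory then
supplies it over $\QQ$, and one fiber sequence glues the pieces together.

This proof occupies Sections~\ref{sec:modules}--\ref{sec:sphere}. Beyond basic module theory,
its inputs are the Morita theorem, Serre's finiteness theorem, Wedderburn's theorem, and the
Albert--Brauer--Hasse--Noether theorem. It involves no sheaves or stacks, no square-zero
extensions of ring spectra, and no prior result on derived Brauer groups, even over $\ZZ$.

In~\cite{AG}, Theorem~\ref{thm:sphere} is deduced from two general statements. We prove these
as well, with no finiteness hypothesis on the ring. Write $\ShBr(R)$ for the space of Azumaya
$R$-algebras and Morita equivalences, so that $\pi_0\ShBr(R)=\Br(R)$.

\begin{theorem}[{\cite[Theorem 5.11]{AG}}]\label{thm:local}
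Each Azumaya algebra over a connective $\EE_\infty$-ring $R$ becomes Morita trivial over some
faithfully flat \'etale $R$-algebra.
\end{theorem}

\begin{theorem}[{\cite[Corollary 7.13]{AG}}]\label{thm:compute}
For a connective $\EE_\infty$-ring $R$ and $X=\Spec\pi_0R$, there are isomorphisms
\[
\pi_j\ShBr(R)\cong
\begin{cases}
\Hh^1(X,\ZZ)\times\Hh^2(X,\Gm)& j=0,\\
\Hh^0(X,\ZZ)\times\Hh^1(X,\Gm)& j=1,\\
(\pi_0R)^\times& j=2,\\
\pi_{j-2}R& j\geq3,
\end{cases}
\]
where cohomology is \'etale cohomology.
\end{theorem}

The hard step in Theorem~\ref{thm:local} is to pass from a complete local ring to an \'etale
neighborhood. This is where one ordinarily needs a representability theorem or Artin--Popescu
approximation. Section~\ref{sec:local} replaces both by the observation that a splitting
module over the completion is a \emph{summand} of a perfect module defined before completion.
Only an idempotent then has to be descended, and Hensel's lemma does that.

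Theorem~\ref{thm:compute} also requires that compact generators glue along \'etale covers.
Antieau and Gepner use Nisnevich excision here, because quotients of ring spectra need not be
ring spectra. Section~\ref{sec:gluing} uses the endomorphism algebra of the quotient instead,
which reduces the problem to a Zariski cover by two opens. The computation itself is in
Section~\ref{sec:brauer}. We do not need or reprove the geometricity of moduli of objects
in~\cite{AG}, or the extension of gluing to non-affine schemes.

\subsection{Acknowledgments}

The three theorems are due to Antieau and Gepner, building on To\"en. Only the proofs are
offered as a contribution, and they borrow in several places.

Lemmas~\ref{lem:split}, \ref{lem:field} and~\ref{lem:invertible} are standard
(see~\cite{T12,BRS}), and Lemma~\ref{lem:continuity} is a version of results
in~\cite{T08} and~\cite[\S2.4]{MS}; we include their proofs. The tower in
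Section~\ref{sec:lifting} is the method of Serre and Adams for killing homology, and the
gluing in Section~\ref{sec:sphere} is Sullivan's arithmetic square. The route from the residue
field through the completion to the henselization is also familiar. Compare~\cite{St}
and~\cite[\S11.5]{SAG}, where, as we recall the arguments, the last step uses Popescu's
theorem. Binda and Porta~\cite{BP} prove Beauville--Laszlo gluing and formal injectivity for
derived Brauer groups, which are close in spirit to Sections~\ref{sec:lifting}
and~\ref{sec:sphere}.

The closest precedent for the summand argument, Lemma~\ref{lem:retract}, is the proof by
Heinloth and Schr\"oer of~\cite[Theorem 3.1]{HS}. They push forward a trivialization of a
gerbe to obtain a coherent twisted sheaf that locally has an invertible summand. Local
triviality is their hypothesis, whereas we use the device to prove it. In
Section~\ref{sec:gluing}, the Zariski step is the argument of Thomason, Neeman~\cite{Ne} and
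Bondal--Van den Bergh~\cite{BvdB}, arranged as in Quillen patching. Reduction to finite covers
goes back to Gabber and is used in~\cite{T12}. Endomorphism algebras of Koszul complexes stand
in for quotient rings in work of Dwyer and Greenlees~\cite{DG}.

\section{Module theory of Azumaya algebras}\label{sec:modules}

This section reduces Morita triviality to the existence of a single module, and treats the
case of a field.

\subsection{Rings and modules}

Base rings are $\EE_\infty$-ring spectra, algebras over them are $\EE_1$-algebras, and modules
are left modules. Ordinary rings are identified with their Eilenberg--MacLane spectra. For a
ring map $R\to S$ we write $A_S$ and $M_S$ for $S\otimes_RA$ and $S\otimes_RM$. A module is
\emph{perfect} if it is compact, or equivalently if it lies in the thick subcategory generated
by the free module of rank one. For a perfect $A$-module $M$ and an $R$-module $V$, reduction
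to the case $M=A$ gives equivalences of mapping spectra
\begin{equation}\label{eq:bc}
\begin{gathered}
\Hom_A(M,N)\otimes_RV\simeq\Hom_A(M,N\otimes_RV),\\
\Hom_A(M,N)_S\simeq\Hom_{A_S}(M_S,N_S).
\end{gathered}
\end{equation}

A map $R\to S$ is \emph{flat} if it is flat on $\pi_0$ and
$\pi_*S\cong\pi_*R\otimes_{\pi_0R}\pi_0S$. In that case
$\pi_*M_S\cong\pi_*M\otimes_{\pi_0R}\pi_0S$ for every $M$. A flat map is called faithfully
flat or \'etale if it is so on $\pi_0$. A connective ring $R$ is \emph{Noetherian} if $\pi_0R$
is Noetherian and each $\pi_nR$ is finitely generated over it. It is local, henselian local,
or complete local if $\pi_0R$ is.

We use the Morita theorem of Schwede and Shipley~\cite[Theorem 7.1.2.1]{HA}: for a compact
generator $P$ of a stable presentable $\infty$-category $\Cc$, the functor $\Hom(P,-)$
identifies $\Cc$ with $\Mod_{\End(P)^{\mathrm{op}}}$. A perfect $R$-module generates $\Mod_R$
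exactly when $R$ lies in the thick subcategory that it generates. This condition is stable
under duality and base change, so Azumaya algebras are stable under base change. If $A$ is
Azumaya, the Morita theorem applied to the $R$-linear dual of $A$ gives an equivalence
\begin{equation}\label{eq:bimod}
\Mod_R\xrightarrow{\ \simeq\ }\Mod_{\End_R(A)}\simeq\Mod_{A\otimes_RA^{\mathrm{op}}},
\qquad V\mapsto A\otimes_RV.
\end{equation}

\subsection{Splitting modules}

Let $A$ be an Azumaya $R$-algebra.

\begin{definition}
A \emph{splitting module} of $A$ is a perfect $A$-module $U$ for which $R\to\End_A(U)$ is an
equivalence. We say that $A$ is \emph{split} if it has one.
\end{definition}

By~\eqref{eq:bc}, splitting modules are preserved by base change.

\begin{lemma}\label{lem:split}\leavevmode
\begin{enumerate}
\item[\rm(1)] An $A$-module is perfect if and only if it is perfect over $R$. If $M$ and $N$
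are perfect, then $\Hom_A(M,N)$ is a perfect $R$-module.
\item[\rm(2)] If $U$ is a splitting module, then $U\otimes_R-\colon\Mod_R\to\Mod_A$ is an
equivalence. Hence $A$ is split if and only if it is Morita equivalent to $R$.
\item[\rm(3)] If $U$ and $U'$ are splitting modules, then $L=\Hom_A(U,U')$ is an invertible
$R$-module and $U'\simeq U\otimes_RL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Perfect $A$-modules are perfect over $R$ because $A$ is. By~\eqref{eq:bimod} the bimodule
$A$ is compact, so it lies in the thick subcategory generated by the bimodule $A\otimes_RA$.
Applying $-\otimes_AM$ puts $M$ in the thick subcategory generated by $A\otimes_RM$, which
gives the converse. The last claim reduces to the case $M=A$.

(2) The right adjoint is $\Hom_A(U,-)\simeq\Hom_A(U,A)\otimes_A-$, and the unit is an
equivalence by~\eqref{eq:bc}. The counit is induced by the bimodule map
$U\otimes_R\Hom_A(U,A)\to A$. By~\eqref{eq:bimod}, the cofiber of this map is $A\otimes_RW$
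for some $R$-module $W$. So the counit at a module $M$ has cofiber $M\otimes_RW$. The counit
at $U$ is an equivalence, whence $W\simeq\Hom_A(U,U\otimes_RW)\simeq0$. In the other
direction, an $R$-linear equivalence $\Mod_R\to\Mod_A$ takes $R$ to a splitting module.

(3) By (2), the functor $L\otimes_R-\simeq\Hom_A(U,U'\otimes_R-)$ is an equivalence, and so
is the counit $U\otimes_RL\to U'$.
\end{proof}

\subsection{Fields}

\begin{lemma}\label{lem:field}
Let $A$ be an Azumaya algebra over a field $k$. There is an idempotent $e\in\pi_0A$ such that
$D=e(\pi_*A)e$ is a finite-dimensional central division $k$-algebra concentrated in degree
zero. If $D=k$, then $Ae$ is a splitting module. If $A_K$ is split for a field extension
$K/k$, then $D\otimes_kK$ is a matrix algebra over $K$.
\end{lemma}

\begin{proof}
The graded algebra $B=\pi_*A$ is non-zero and finite-dimensional. By the Azumaya condition,
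every $k$-linear endomorphism of $B$ is a sum of operators $x\mapsto\pm axb$ with $a$ and $b$
homogeneous. So $0$ and $B$ are the only homogeneous two-sided ideals.

Let $I$ be a minimal non-zero homogeneous left ideal. Then $IB=B$, so $I=IBI=I^2$. Choose a
homogeneous $x\in I$ with $Ix\neq0$. By minimality, right multiplication by $x$ is a bijection
of $I$. The element $e\in I$ with $ex=x$ is therefore an idempotent of degree zero, and
$I=Be$. By Schur's lemma, all non-zero homogeneous elements of $D=eBe$ are invertible.
Elements of non-zero degree are nilpotent, so $D$ is a division algebra in degree zero.
Replacing $a,b$ by $eae,ebe$ above shows that every $k$-linear endomorphism of $D$ is linear
over the center of $D$. The center is therefore $k$.

The second claim holds because $\pi_*\End_A(Ae)\cong D^{\mathrm{op}}$. Finally, if $U$ splits
$A_K$, then $(Ae)_K\simeq U\otimes_KV$ with $\pi_*\End_K(V)\cong(D\otimes_kK)^{\mathrm{op}}$.
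This forces $V$ to be a finite-dimensional vector space placed in a single degree.
\end{proof}

In particular, $A$ is split whenever $k$ is finite or separably closed.

\section{Lifting from the residue field}\label{sec:lifting}

In this section $R$ is a connective local ring, $\mm$ is the maximal ideal of $\pi_0R$, and
$k$ is the residue field. We show that splitting modules lift from $k$ to $R$ when $R$ is
Noetherian and complete.

\subsection{Nakayama's lemma}

Call an $R$-module $X$ \emph{complete} if the tower $\cdots\xrightarrow{f}X\xrightarrow{f}X$
has limit zero for every $f\in\mm$. Complete modules are closed under shifts, cofibers and
limits. The limit in question is the fiber of $1-f\cdot\mathrm{shift}$ on $\prod_nX$. If each
$\pi_iX$ is $\mm$-adically complete and separated, a geometric series inverts this map on
homotopy groups. Thus all $k$-modules are complete, and so is $R$ when it is Noetherian and
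complete local.

\begin{lemma}\label{lem:nakayama}
Let $X$ be an $R$-module such that $\pi_*X_k$ has finite total dimension $r$. Assume either
that $X$ is perfect, or that $R$ is Noetherian and complete local and $X$ is complete and
bounded below. Then $X$ is an iterated extension of $r$ shifts of $R$. In particular, $X$ is
perfect, and it vanishes if $r=0$.
\end{lemma}

\begin{proof}
Suppose that $X\neq0$, and let $N=\pi_dX$ be its lowest non-zero homotopy group. We claim that
$\pi_dX_k=N/\mm N$ is non-zero. If $X$ is perfect, then $N$ is finitely generated and this is
the usual Nakayama lemma. If $X$ is complete and $f\in\mm$, the Milnor sequence shows that
$\cdots\xrightarrow{f}N\xrightarrow{f}N$ has limit zero, so $fN\neq N$. Then $N/fN$ is the
lowest non-zero homotopy group of the complete module $X/f$. Repeating this for a finite set
of generators of $\mm$ proves the claim.

Choose $\Sigma^dR\to X$ representing an element outside $\mm N$. Its cofiber satisfies the
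same hypothesis with $r-1$ in place of $r$, and we conclude by induction.
\end{proof}

The case $r=1$ shows that every invertible module over a connective local ring is a shift of
the ring.

\subsection{The Adams tower}

\begin{proposition}\label{prop:lift}
Let $R$ be Noetherian and complete local, and let $A$ be an Azumaya $R$-algebra. If $A_k$ is
split, then $A$ is split.
\end{proposition}

\begin{proof}
Let $P$ be a splitting module of $A_k$, shifted so that its lowest non-zero homotopy group is
$\pi_0P$. We need two observations.
\begin{enumerate}
\item[(a)] Every map from $P$ to a $1$-connective $A_k$-module $Y$ is null. Indeed,
$Y\simeq P\otimes_kV$ with $V=\Hom_{A_k}(P,Y)$, and $V$ is $1$-connective by the K\"unneth
formula.
\item[(b)] If $Y$ is a $c$-connective $A_k$-module, the action map $Y_k=k\otimes_RY\to Y$ has
$(c+1)$-connective fiber. Indeed, $Y_k$ is $c$-connective, and the map is bijective on $\pi_c$
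and has a section as a map of spectra.
\end{enumerate}

We construct a tower $\cdots\to X_1\to X_0$ of connective $A$-modules together with
decompositions of $A_k$-modules
\[
(X_n)_k\simeq P\oplus Y_n,\qquad Y_n\text{ $1$-connective},
\]
such that $(X_{n+1})_k\to(X_n)_k$ is the projection onto $P$ followed by the inclusion of $P$.
Let $X_0$ be $P$, viewed as an $A$-module. The fiber $Y_0$ of $P_k\to P$ is $1$-connective by
(b), and the boundary map $P\to\Sigma Y_0$ is null by (a). This gives the first decomposition.

Given $X_n$, the projection $(X_n)_k\to Y_n$ is adjoint to a map of $A$-modules $X_n\to Y_n$.
Let $X_{n+1}$ be the fiber of the latter; it is connective. The projection factors as
\[
(X_n)_k\longrightarrow(Y_n)_k\longrightarrow Y_n.
\]
The first map has fiber $(X_{n+1})_k$, and the composite has fiber $P$. The second map has a
$2$-connective fiber $Z_n$ by (b). We obtain a fiber sequence
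\[
(X_{n+1})_k\longrightarrow P\longrightarrow Z_n,
\]
whose last map is null by (a). This is the next decomposition, with
$Y_{n+1}=\Sigma^{-1}Z_n$.

Let $U=\lim_nX_n$. This is a $(-1)$-connective $A$-module. It is complete, because each $X_n$
is an iterated extension of $k$-modules. We claim that
\[
U_k\longrightarrow\lim_n\,(X_n)_k\simeq P
\]
is an equivalence. Since $R$ is Noetherian, attaching finitely many cells in each dimension
gives, for every $d$, a perfect $R$-module $F$ and a map $F\to k$ with $d$-connective cofiber
$Q$. The functor $F\otimes_R-$ preserves limits, while $Q\otimes_RU$ and
$\lim_n(Q\otimes_RX_n)$ are both $(d-1)$-connective. So the displayed map has
$(d-2)$-connective fiber for every $d$, which proves the claim.

By Lemma~\ref{lem:nakayama}, $U$ is perfect over $R$, and by Lemma~\ref{lem:split}(1) it is
perfect over $A$. The cofiber of $R\to\End_A(U)$ is then a perfect $R$-module, and its base
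change to $k$ vanishes by~\eqref{eq:bc}. It is zero by Lemma~\ref{lem:nakayama}.
\end{proof}

\section{The Brauer group of the sphere}\label{sec:sphere}

We now assemble a splitting module over $\Sph$ from its rational and $p$-adic parts. Two
classical facts enter. By Serre's finiteness theorem, the $p$-complete sphere $\Sph_p$ has
homotopy groups $\pi_*\Sph\otimes\ZZ_p$. It is therefore flat over $\Sph$, Noetherian and
complete local, and $\Sph_p[1/p]\simeq\QQ_p$. By the Albert--Brauer--Hasse--Noether
theorem~\cite[Theorem 8.1.17]{NSW}, a central division $\QQ$-algebra is determined by its
local invariants, and these sum to zero in $\QQ/\ZZ$. So the only one that becomes a matrix
algebra over every $\QQ_p$ is $\QQ$.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Let $A$ be an Azumaya $\Sph$-algebra.

\emph{At a prime.} The algebra $A_{\FF_p}$ is split by Lemma~\ref{lem:field}. By
Proposition~\ref{prop:lift}, $A_{\Sph_p}$ has a splitting module $U_p$.

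\emph{Away from finitely many primes.} Take $e\in\pi_0A_\QQ$ and $D$ as in
Lemma~\ref{lem:field}. Since $U_p[1/p]$ splits $A_{\QQ_p}$, each $D\otimes\QQ_p$ is a matrix
algebra. Hence $D=\QQ$, and $A_\QQ e$ splits $A_\QQ$. Choose $N\geq1$ so that $e$ comes from
an idempotent of $\pi_0A[1/N]$, and let $V$ be the corresponding summand of $A[1/N]$. The
cofiber of $\Sph[1/N]\to\End_{A[1/N]}(V)$ is perfect over $\Sph[1/N]$ and rationally zero, so
its identity map is torsion. After replacing $N$ by a multiple, $V$ splits $A[1/N]$.

\emph{Gluing.} For $p\mid N$, both $\Sph_p\otimes V$ and $U_p[1/p]$ split $A_{\QQ_p}$. By
Lemma~\ref{lem:split}(3) they differ by a shift. After shifting $U_p$, we may fix an
equivalence $\Sph_p\otimes V\simeq U_p[1/p]$. Let $T_p$ be the cofiber of $U_p\to U_p[1/p]$.
Using the maps $V\to\Sph_p\otimes V\simeq U_p[1/p]\to T_p$, define the $A$-module
\[
U=\fib\Bigl(V\longrightarrow\bigoplus_{p\mid N}T_p\Bigr).
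\]
As $T_p[1/p]=0$, we have $U[1/N]\simeq V$. For primes $p\neq q$ dividing $N$ we have
$\Sph_p\otimes T_q=0$. The action map $\Sph_p\otimes T_p\to T_p$ is an equivalence, because
$p$ acts invertibly on the cofiber of $\Sph\to\Sph_p$. Therefore
\[
\Sph_p\otimes U\simeq\fib\bigl(U_p[1/p]\to T_p\bigr)\simeq U_p .
\]
Thus $U$ becomes a splitting module over $S=\Sph[1/N]\times\prod_{p\mid N}\Sph_p$, which is
faithfully flat over $\Sph$.

The total integral homology of $U$ is finitely generated, since it becomes so after the
faithfully flat extension $\ZZ\to\pi_0S$. As $U$ is bounded below, it is a finite spectrum,
and so it is a perfect $A$-module by Lemma~\ref{lem:split}(1). By~\eqref{eq:bc}, the map
$\Sph\to\End_A(U)$ becomes an equivalence over $S$, so it is an equivalence. Now apply
Lemma~\ref{lem:split}(2).
\end{proof}

\section{\'Etale local triviality}\label{sec:local}

The rest of the paper concerns general connective rings. Here we extend
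Proposition~\ref{prop:lift} to henselian rings, and then pass to filtered colimits to prove
Theorem~\ref{thm:local}.

\subsection{Henselian rings}

The following lemma takes the place of the moduli stack.

\begin{lemma}\label{lem:retract}
Let $R\to S$ be a map of connective rings, $A$ an Azumaya $R$-algebra, and $U$ a splitting
module of $A_S$. Then $U$ is a retract of $M_S$ for some perfect $A$-module $M$.
\end{lemma}

\begin{proof}
Let $T=S\otimes_RS$. The two base changes $U\otimes_RS$ and $S\otimes_RU$ both split $A_T$. By
Lemma~\ref{lem:split}(3), the $T$-module
\[
L=\Hom_{A_T}(U\otimes_RS,\,S\otimes_RU)\simeq\Hom_{A_S}(U,\,S\otimes_RU)
\]
is invertible. In the last term, $S$ acts on $S\otimes_RU$ through the left factor. Base
change along the multiplication $T\to S$ gives a map
\[
L\longrightarrow S\otimes_TL\simeq\Hom_{A_S}(U,U),
\]
which is composition with the action map $S\otimes_RU\to U$. It is surjective on homotopy
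groups. Indeed, this can be checked after localizing at a prime of $\pi_0T$. There $L$ becomes
a shift of the ring by Lemma~\ref{lem:nakayama}, and $\pi_*T\to\pi_*S$ is surjective.

The action map therefore has an $A_S$-linear section $U\to S\otimes_RU$. Write the underlying
$A$-module of $U$ as a filtered colimit of perfect modules $M_i$. Then
$S\otimes_RU\simeq\colim_i(M_i)_S$. Since $U$ is compact over $A_S$, the section factors
through some $(M_i)_S$.
\end{proof}

\begin{proposition}\label{prop:hensel}
Let $R$ be Noetherian and henselian local, with residue field $k$, and let $A$ be an Azumaya
$R$-algebra. If $A_k$ is split, then $A$ is split.
\end{proposition}

\begin{proof}
Let $S$ be the completion of $R$ at $\mm$. It is a faithfully flat $\EE_\infty$-$R$-algebra,
and $\pi_nS$ is the $\mm$-adic completion of $\pi_nR$~\cite[\S\S7.3.5--7.3.6]{SAG}. By
Proposition~\ref{prop:lift}, $A_S$ has a splitting module $U$. Choose $M$ as in
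Lemma~\ref{lem:retract}. The $\pi_0R$-algebra $\Lambda=\pi_0\End_A(M)$ is module-finite by
Lemma~\ref{lem:split}(1). By~\eqref{eq:bc} and flatness, its completion $\widehat\Lambda$ is
$\pi_0\End_{A_S}(M_S)$. So $U$ is the image of an idempotent
$\varepsilon\in\widehat\Lambda$.

The class of $\varepsilon$ in $\widehat\Lambda/\mm\widehat\Lambda=\Lambda/\mm\Lambda$ lifts to
an idempotent $e\in\Lambda$. To see this, take any lift $x$. The finite commutative algebra
$(\pi_0R)[x]\subseteq\Lambda$ is a product of local rings, because $\pi_0R$ is henselian, so
the idempotents of its quotients lift.

The element $u=e\varepsilon+(1-e)(1-\varepsilon)$ of $\widehat\Lambda$ is congruent to $1$
modulo $\mm$, so it is a unit, and $u\varepsilon=eu$. The summand $N$ of $M$ cut out by $e$
therefore satisfies $N_S\simeq U$. By faithful flatness, $R\to\End_A(N)$ is an equivalence.
\end{proof}

\subsection{Filtered colimits}

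This subsection is formal. Let $\Cat_R$ be the symmetric monoidal $\infty$-category of
$R$-linear stable presentable $\infty$-categories. Let $\Vc_R$ be its subcategory of compactly
generated categories and functors preserving compact objects. The first lemma identifies
$\ShBr(R)$ with the space of invertible objects of $\Vc_R$.

\begin{lemma}\label{lem:invertible}
An $R$-algebra $A$ is Azumaya if and only if $\Mod_A$ is invertible in $\Cat_R$. The
categories so obtained are exactly the invertible objects of $\Vc_R$.
\end{lemma}

\begin{proof}
For any $A$, the category $\Mod_A$ is dual to $\Mod_{A^{\mathrm{op}}}$ in
$\Cat_R$~\cite[Remark 4.8.4.8]{HA}. It is invertible exactly when the evaluation
$\Mod_{A\otimes_RA^{\mathrm{op}}}\to\Mod_R$ is an equivalence. The evaluation is given by
tensoring with the bimodule $A$, and it sends the free module to $A$. By the Morita theorem it
is an equivalence exactly when $A$ is Azumaya. In that case the inverse
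$\Mod_{A^{\mathrm{op}}}$ also lies in $\Vc_R$.

Suppose that $\Cc\otimes_R\Dc\simeq\Mod_R$ in $\Vc_R$. The compact object $R$ lies in the
thick subcategory generated by finitely many objects $c_i\otimes d_i$ with $c_i$ and $d_i$
compact. Let $\Cc\to\Cc'$ be the quotient by the localizing subcategory generated by
$c=\bigoplus c_i$. After tensoring with $\Dc$, this functor kills $R$ and so vanishes. As
$\Dc$ is invertible, the functor itself vanishes. Thus $c$ generates $\Cc$, and $\Cc$ is a
module category.
\end{proof}

\begin{lemma}\label{lem:continuity}
For a filtered colimit of rings $R=\colim R_i$, we have $\Br(R)\cong\colim\Br(R_i)$.
\end{lemma}

\begin{proof}
Taking compact objects identifies $\Vc_R$ with the $\infty$-category of $\Perf(R)$-modules in
$\Cat_\infty^{\mathrm{perf}}$, the $\infty$-category of small idempotent complete stable
$\infty$-categories. We use three standard facts. The $\infty$-category
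$\Cat_\infty^{\mathrm{perf}}$ is presentable and closed symmetric monoidal~\cite[\S\S3--4]{BGT}.
Stability and idempotent completeness are preserved by filtered colimits in $\Cat_\infty$
(\cite[Proposition 1.1.4.6]{HA}, \cite[\S4.4.5]{HTT}). Finally,
$\Perf(R)\simeq\colim\Perf(R_i)$ (see~\cite[\S2.4]{MS}).

It follows that the forgetful functor $\Vc_R\to\Cat_\infty$ preserves filtered colimits. It is
conservative, and its left adjoint $K\mapsto\mathrm{Fun}(K^{\mathrm{op}},\Mod_R)$ takes
products to tensor products. So $\Vc_R$ is compactly generated by the images of the finite
posets $K$. Its full subcategory $\Vc_R^\omega$ of compact objects contains the unit, and
hence all invertible objects. It is also stable under tensor products and base change.

For $\Cc,\Dc\in\Vc_{R_i}^\omega$ we have $\Dc_R\simeq\colim_{j\geq i}\Dc_{R_j}$ in
$\Vc_{R_i}$. Therefore
\[
\map_{\Vc_R}(\Cc_R,\Dc_R)\simeq\map_{\Vc_{R_i}}(\Cc,\Dc_R)
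\simeq\colim_{j\geq i}\map_{\Vc_{R_j}}(\Cc_{R_j},\Dc_{R_j}).
\]
So the symmetric monoidal functor $\colim\Vc_{R_i}^\omega\to\Vc_R^\omega$ is fully faithful.
Its image contains the generators and is closed under finite colimits and retracts, so it is
an equivalence. The lemma follows by taking equivalence classes of invertible objects.
\end{proof}

\subsection{Passage to an \'etale cover}

Recall that $\pi_0$ identifies \'etale $R$-algebras with \'etale
$\pi_0R$-algebras~\cite[Theorem 7.5.0.6]{HA}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The ring $R$ is a filtered colimit of finitely presented connective
$\EE_\infty$-$\Sph$-algebras. These are Noetherian by the Hilbert basis
theorem~\cite[Proposition 7.2.4.31]{HA}. By Lemma~\ref{lem:continuity}, we may therefore
assume that $R$ is Noetherian.

Fix a prime of $\pi_0R$. The strict henselization of $R$ at this prime is a filtered colimit
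of \'etale $R$-algebras. It is Noetherian and henselian local, with separably closed residue
field. The given algebra splits over it by Lemma~\ref{lem:field} and
Proposition~\ref{prop:hensel}. By Lemma~\ref{lem:continuity}, it splits over an \'etale
neighborhood of the prime. Finitely many such neighborhoods cover $\Spec\pi_0R$, and we take
the product of the corresponding rings.
\end{proof}

\section{Gluing compact generators}\label{sec:gluing}

We show that the existence of a compact generator is an \'etale local property. For
$\Cc\in\Cat_R$ and an $R$-algebra $E$, write $\Cc_E=\Cc\otimes_R\Mod_E$ for the category of
$E$-modules in $\Cc$. The following principle is immediate from adjunction.
\begin{quote}
$(*)$ If the right adjoint of a functor between stable presentable $\infty$-categories is
conservative and preserves colimits, then the functor takes compact generators to compact
generators.
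\end{quote}
It applies to extension of scalars $\Cc_E\to\Cc_{E'}$ along any algebra map $E\to E'$.

\subsection{Zariski covers}

We use the theorem of Thomason and Neeman~\cite[Theorem 2.1 and Corollary 0.9]{Ne}. Let $\Dc'$
be the quotient of a compactly generated stable $\infty$-category $\Dc$ by a localizing
subcategory generated by compact objects of $\Dc$. Then for every compact $P\in\Dc'$, the
object $P\oplus\Sigma P$ lifts to a compact object of $\Dc$.

\begin{lemma}\label{lem:zariski}
Let $B$ be an $\EE_\infty$-ring and let $\Dc\in\Cat_B$. The elements $f\in\pi_0B$ for which
$\Dc[1/f]=\Dc_{B[1/f]}$ has a compact generator form an ideal.
\end{lemma}

\begin{proof}
This set contains $0$, and by $(*)$ it is closed under taking multiples. Suppose that it
contains $f$ and $g$. After inverting $f+g$, we may assume that $f$ and $g$ generate the unit
ideal, and we must find a compact generator of $\Dc$.

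Let $P$ and $Q$ be compact generators of $\Dc[1/f]$ and $\Dc[1/g]$. The kernel of
$\Dc[1/g]\to\Dc[1/fg]$ is generated by $Q/f$. Indeed, if $X$ is in the kernel and
$\Hom(Q/f,X)=0$, then $f$ acts invertibly on $\Hom(Q,X)$, so
$\Hom(Q,X)\simeq\Hom(Q,X[1/f])=0$. Hence $(P\oplus\Sigma P)[1/g]$ lifts to a compact
$P'\in\Dc[1/g]$. By symmetry, $(Q\oplus\Sigma Q)[1/f]$ lifts to a compact $Q'\in\Dc[1/f]$.
The compact generators
\[
G_1=P\oplus\Sigma P\oplus Q'\in\Dc[1/f],\qquad G_2=P'\oplus Q\oplus\Sigma Q\in\Dc[1/g]
\]
have the same image $G_{12}$ in $\Dc[1/fg]$. The pullback $G=G_1\times_{G_{12}}G_2$ in $\Dc$
satisfies $G[1/f]\simeq G_1$ and $G[1/g]\simeq G_2$.

Every $X\in\Dc$ is the pullback of $X[1/f]$ and $X[1/g]$ over $X[1/fg]$, so $G$ is compact. If
$\Hom(G,X)=0$, then inverting $f$ or $g$ gives $X[1/f]=X[1/g]=0$, and so $X=0$.
\end{proof}

\subsection{\'Etale covers}

\begin{proposition}\label{prop:gluing}
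Let $R\to S$ be faithfully flat and \'etale, and let $\Cc\in\Cat_R$. If $\Cc_S$ has a compact
generator, then so does $\Cc$.
\end{proposition}

\begin{proof}
\emph{A finite cover of $\pi_0R$.} Put $O=\pi_0R$. By the local structure of \'etale
maps~\cite[Tag 00UE]{Stacks}, $\Spec\pi_0S$ has a finite open cover by spectra of rings
$(O[x]/f_j)[1/g_j]$ with $f_j$ monic. Adjoin roots one at a time until every $f_j$ is a
product of linear factors. The result is a ring
\[
O'=O[x_1,\dots,x_n]/(h_1,\dots,h_n),
\]
where $h_i\in O[x_1,\dots,x_i]$ is monic of positive degree in $x_i$. Let $\mathfrak q$ be a
prime of $O'$. Since $\Spec\pi_0S\to\Spec O$ is surjective, some $f_j$ has a root
$\alpha\in O'$ with $g_j(\alpha)\notin\mathfrak q$. Thus $\Spec O'$ is covered by opens
$\Spec O'[1/g]$ for which there is an $O$-algebra map $\pi_0S\to O'[1/g]$.

\emph{An algebra that replaces it.} Let $B=R\otimes\Sigma^\infty_+\mathbb N^n$. This is an
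$\EE_\infty$-$R$-algebra with $\pi_*B=(\pi_*R)[x_1,\dots,x_n]$. Define a perfect $B$-module
and a $B$-algebra by
\[
K=B/h_1\otimes_B\cdots\otimes_BB/h_n,\qquad E=\End_B(K)\simeq\Hom_B(K,B)\otimes_BK .
\]
Since the $h_i$ are monic, $\pi_*K\cong\pi_*R\otimes_OO'$. So $K$ is a free $R$-module of
finite positive rank. The module $E$ lies in the thick subcategory generated by $K$.
Conversely, $K$ is a retract of $K\otimes_BE$, so it lies in the thick subcategory generated
by $E$. Hence $E$ is a compact generator of $\Mod_R$.

The right adjoint of the forgetful functor $\Cc_E\to\Cc$ is therefore
$\Hom_R(E,R)\otimes_R-$, which is conservative and preserves colimits. By $(*)$, it is enough
to find a compact generator of $\Cc_E$.

\emph{Local generators.} The category $\Cc_E$ is $B$-linear. Let $I\subseteq\pi_0B$ be the
ideal attached to it by Lemma~\ref{lem:zariski}. Each $h_i$ lies in $I$, since $E[1/h_i]=0$.

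Let $g\in\pi_0B$ be such that there is an $O$-algebra map $\pi_0S\to O'[1/g]$. The induced map
$O'[1/g]\otimes_O\pi_0S\to O'[1/g]$ is a retraction of an \'etale algebra, so it is the
localization at an idempotent. Lift this idempotent to an element $t$ of
$\pi_0(B[1/g]\otimes_RS)$, and put $B'=(B[1/g]\otimes_RS)[1/t]$. Then $B'$ is flat over $B$,
and $\pi_0B'/(h_1,\dots,h_n)\cong O'[1/g]$. So $K[1/g]\to K\otimes_BB'$ is an isomorphism on
homotopy groups, and consequently $E[1/g]\to E\otimes_BB'$ is an equivalence of algebras. Its
target receives an $R$-algebra map from $S$, so $g\in I$ by $(*)$.

By the first step, these elements $g$ and the $h_i$ generate the unit ideal. Thus $1\in I$.
\end{proof}

\section{Brauer groups of connective rings}\label{sec:brauer}

We finish by identifying the Brauer space with a classifying sheaf and reading off its
homotopy groups. Fix a connective ring $R$ and put $X=\Spec\pi_0R$. All sheaves are on the
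site of \'etale $R$-algebras. As in~\cite{AG}, we use Lurie's theorem that $S\mapsto\Cat_S$
satisfies \'etale descent (\cite[Theorem 5.4]{DAG11}, \cite[Theorem D.3.6.2]{SAG}).

\subsection{The Brauer sheaf}

Let $\pic(S)$ be the connective spectrum of invertible $S$-modules. Let $\Pc$ be the
sheafification of $\pic$ as a presheaf of spectra.

\begin{proposition}\label{prop:sheaf}
There is an equivalence $\ShBr(R)\simeq\Omega^\infty\Sigma\Pc(R)$.
\end{proposition}

\begin{proof}
The automorphisms of $\Mod_S$ in $\Cat_S$ are the invertible $S$-modules. So
$\Omega^\infty\Sigma\,\pic(S)$ is the component of $\Mod_S$ in the space of objects of
$\Cat_S$. Sheafification commutes with $\Omega^\infty$. By descent,
$\Omega^\infty\Sigma\Pc(R)$ is therefore the space of $R$-linear categories that are \'etale
locally equivalent to the unit.

This space contains $\ShBr(R)$ as a union of components, by Theorem~\ref{thm:local}.
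Conversely, a locally trivial category is invertible in $\Cat_R$ by descent, and it has a
compact generator by Proposition~\ref{prop:gluing}. By the Morita theorem and
Lemma~\ref{lem:invertible}, it is the module category of an Azumaya algebra.
\end{proof}

\subsection{Homotopy groups}

\begin{proof}[Proof of Theorem~\ref{thm:compute}]
The double loop space of $\ShBr(R)$ is the space of automorphisms of the $R$-module $R$. This
gives the cases $j\geq2$. By Proposition~\ref{prop:sheaf}, it remains to compute
$\pi_{-i}\Pc(R)$ for $i=0,1$.

For $q\geq2$ we have $\pi_q\pic(S)\cong\pi_{q-1}R\otimes_{\pi_0R}\pi_0S$. By exactness of the
Amitsur complex of a faithfully flat map, each Postnikov layer of the presheaf
$\tau_{\geq2}\pic$ is already a sheaf of spectra. So is $\tau_{\geq2}\pic$ itself, being the
limit of its Postnikov tower. Its sections are $2$-connective, so we may replace $\Pc$ by the
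sheafification $\Qc$ of $\tau_{\leq1}\pic$.

The homotopy sheaves of $\Qc$ are $\pi_1\Qc=\Gm$ and $\pi_0\Qc=\ZZ$. The second holds because,
by Lemma~\ref{lem:nakayama}, an invertible module is Zariski locally a unique shift of the
ring. We obtain an exact sequence
\[
0\to\Hh^1(X,\Gm)\to\pi_0\Qc(R)\to\Hh^0(X,\ZZ)\to\Hh^2(X,\Gm)\to\pi_{-1}\Qc(R)\to\Hh^1(X,\ZZ).
\]
It suffices to show that $\pi_{-i}\Qc(R)\to\Hh^i(X,\ZZ)$ is split surjective for $i=0,1$.

Let $\Qc'$ be the constant sheaf on $\tau_{\leq1}\Sph$; its homotopy sheaves are $\ZZ$ and
$\ZZ/2$. The invertible module $\Sigma R$ defines a map $\Qc'\to\Qc$ that is an isomorphism on
the sheaves $\pi_0$. So it is enough to split the maps $\pi_{-i}\Qc'(R)\to\Hh^i(X,\ZZ)$. They
are surjective, because $\Omega^\infty\Sigma^i\tau_{\leq1}\Sph\to K(\ZZ,i)$ has a section when
the target is a discrete set or a circle. Their kernels are killed by $2$. Their targets are
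torsion-free; for $i=1$ this follows from the surjectivity of
$\Hh^0(X,\ZZ)\to\Hh^0(X,\ZZ/n)$.

Finally, suppose that $W\subseteq G$ are abelian groups with $2W=0$ and $G/W$ torsion-free.
Then $W$ injects into the $\FF_2$-vector space $G/2G$, so it is a retract of $G$. This gives
the required splittings.
\end{proof}

\end{document}
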